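\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ev}{{\overline{0}}}
\newcommand{\od}{{\overline{1}}}
\newcommand{\half}{{\frac{1}{2}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gotimes}{\mathbin{\hat{\otimes}}}

\begin{document}

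\title[Holomorphic VOSAs with $c\leq 24$ via their even parts]{Unitarity and strong graded locality of holomorphic vertex operator superalgebras via their even parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gaudio's theorem on the unitarity and the strong graded locality of nice holomorphic vertex operator superalgebras (VOSAs) with central charge at most 24. Both properties are transferred directly from the even part. Unitarity comes from the leading term of an anticommutator. For the second property, we show that a simple unitary VOSA is strongly graded-local whenever its even part is strongly local. The proof does not distinguish between glueing types, so it also covers the 59 VOSAs with central charge 24 left out of the original theorem. As in that theorem, the associated nets are shown to be holomorphic, and hypothetical fake copies of the shorter moonshine VOSA and of its product with one free fermion are excluded.
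\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A chiral conformal field theory with fermions can be described by its fields, which form a vertex operator superalgebra (VOSA), or by its local von Neumann algebras, which form a graded-local conformal net. The passage from the first description to the second was set up in \cite{CKLW18} for vertex operator algebras (VOAs) and in \cite{CGH} for VOSAs. It needs two things. \textit{Unitarity} provides the Hilbert space. \textit{Strong graded locality} says that the smeared fields, which are unbounded operators, generate von Neumann algebras with the expected commutation relations.

Holomorphic theories of small central charge $c$ are a natural family on which to test these conditions. The strongly rational holomorphic VOAs with $c=24$ and non-zero weight-$1$ subspace are unitary \cite{CGGH23, Lam23} and strongly local \cite{CGGH23}, as is the moonshine VOA $V^\natural$ \cite{DL14, CKLW18}. H\"ohn and M\"oller \cite{HM} classified the nice holomorphic VOSAs with $c\leq 24$, up to hypothetical \textit{fake} copies of the shorter moonshine VOSA $VB^\natural$ and of its product with a free fermion, see Definition \ref{defin:fake}. Their list has 969 members with $c=24$ and non-zero odd part.

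Gaudio \cite{Gau} proved that the VOSAs in this classification are unitary. He also proved that they are strongly graded-local, with holomorphic nets, apart from the 59 with $c=24$ that have glueing type III and no free fermion, and he conjectured that this restriction can be removed. His proof presents each VOSA as a simple current extension of a dual pair. For unitarity, it identifies a Heisenberg coset with an orbifold of a lattice VOA and applies results on twisted modules and on positivity of fusion products. For strong graded locality, it applies Gui's theory \cite{Gui} of energy bounds and strong braiding for intertwining operators.

Some very general results on VOAs have appeared since. The preprint \cite{OAI} establishes complete unitarity and strong locality for simple unitary strongly rational VOAs, along with bounds on their intertwining operators. Unitarity of their modules is also treated in \cite{Rat}. Wang and Yang \cite{WY} prove strong locality for all simple unitary VOAs, through an estimate singled out by Henriques and Tener \cite{HT}. These results can be applied to the even parts of the VOSAs above, but their proofs require sewing estimates or the tensor product theory of modules. We use none of them.

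In this paper we prove that \textit{every nice holomorphic VOSA with $c\leq 24$ and non-zero odd part which is not fake is unitary and strongly graded-local, and its net is holomorphic}. See Theorems \ref{theo:unitarity} and \ref{theo:locality} for $c=24$, and Corollaries \ref{cor:unitarity} and \ref{cor:locality} for $c<24$. Our starting point is also an input of \cite{Gau}: for $c=24$, the even part $V_\ev$ is the fixed-point subalgebra of an involution of a holomorphic VOA, so it is already known to be unitary and strongly local. The problem is to pass from $V_\ev$ to $V$. We do this using the fact that a product of two odd fields is even. No dual pairs, fusion products or smeared intertwining operators are needed, and the list of \cite{HM} serves only to count the examples.

For unitarity, let $a$ and $b$ be odd vectors. Then $a_{-n}b$ is even, so its squared norm is non-negative. For large $n$ this squared norm is a polynomial in $n$, whose top coefficient is a positive multiple of $(a|a)(b|b)$. Hence the invariant form is definite on the odd part, see Proposition \ref{prop:unitarity}. The idea of obtaining a positive form on a module as a limit of scalar products in the vacuum module appears in \cite[Section 11]{Rat}, where the limit is computed by associativity of intertwining operators. Here the commutator formula is enough.

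For strong graded locality, let $A$ be a smeared field. We show that $A^\dagger A$, restricted to the even subspace, is affiliated with the net of $V_\ev$. Cutting $A$ off by spectral projections then yields bounded local operators, and twisted duality shows that there are enough of them, see Proposition \ref{prop:locality}. To our knowledge this proposition is new, but its tools are classical. Weak commutants and their smoothing come from \cite{DSW86}, cf.\ \cite[Chapters 6 and 8]{CKLW18}. Lemma \ref{lem:affiliation} is a form of Borchers' transitivity of relative locality \cite{Bor60}, proved by projecting onto M\"obius subrepresentations in the manner of \cite{FJ96, Car99}. Estimating a Fermi field by its anticommutator is a standard device, see \cite{BS90}, and energy bounds are lifted from orbifolds of VOAs in \cite{CT23}. Bounded regularizations of fields starting from the vacuum module are also used in \cite{OAI}, where they are built from annuli.

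Section \ref{sec:preliminaries} fixes the notation, states the general results that we quote and proves four lemmas. Unitarity is the subject of Section \ref{subsec:unitarity}, which depends only on Section \ref{subsec:vosas}. Strong graded locality and the nets are treated in Section \ref{subsec:locality}.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Unitary VOSAs} \label{subsec:vosas}

Our conventions, and the facts in this subsection, are those of \cite[Section 3]{CGH}. Every VOSA is of CFT type: $V=\bigoplus_{d\in\half\Z_{\geq0}}V_d$, with finite-dimensional weight spaces and $V_0=\C\Omega$. The even part $V_\ev$ is the sum of the $V_d$ with $d\in\Z$, and the odd part $V_\od$ is the sum of the others. For $a\in V_d$ we write
\[
Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}=\sum_{n\in\Z+d}a_nz^{-n-d}.
\]
Thus $a_n$ lowers weights by $n$, $a_{-d}\Omega=a$ and $a_n\Omega=0$ for $n>-d$. Brackets denote graded commutators. For $a,b\in V_d$ the commutator formula gives
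\begin{equation} \label{eq:commutator}
[a_n,b_{-n}]=\sum_{j=0}^{2d-1}\binom{n+d-1}{j}(a_{(j)}b)_0 .
\end{equation}
If $V$ is simple and $V_\od\neq\{0\}$, then $V_\od$ is an irreducible $V_\ev$-module and it generates $V$.

A self-contragredient VOSA is simple. It has a unique bilinear form with $(\Omega,\Omega)=1$ that is \textit{invariant}, meaning that
\begin{equation} \label{eq:invariance}
(Y(a,z)b,v)=\bigl(b,Y(e^{zL_1}(-1)^{2L_0^2+L_0}z^{-2L_0}a,z^{-1})v\bigr)
\qquad\forall a,b,v\in V .
\end{equation}
This form is symmetric and non-degenerate, and distinct weight spaces are orthogonal. Such a $V$ is \textit{unitary} if it has an antilinear automorphism $\theta$ with $\theta^2=1$, the \textit{PCT operator}, for which $(a|b):=(\theta a,b)$ is a scalar product. Graded tensor products of unitary VOSAs are unitary. The following are \textit{unitary subalgebras}, and so are unitary VOSAs themselves: the fixed points of a unitary automorphism, the subalgebra generated by a $\theta$-invariant space of quasi-primary vectors, and the coset of a unitary subalgebra.

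Let $V$ be unitary. A quasi-primary $a\in V_d$ is \textit{Hermitian} if $(-1)^{2d^2+d}\theta a=a$. In this case $a_{-n}$ is the adjoint of $a_n$. The span of the quasi-primary vectors has an orthonormal basis $\mathcal{Q}\ni\Omega$ of Hermitian vectors. As a unitary $\mathfrak{sl}_2$-module, $V$ is the orthogonal sum over $a\in\mathcal{Q}$ of the spaces $\operatorname{span}\{L_{-1}^ka\mid k\geq0\}$. For $a\in\mathcal{Q}$ of weight $d>0$, this space has the orthogonal basis $\{a_{-n}\Omega\}_{n\geq d}$, and
\begin{equation} \label{eq:norms}
\|a_{-n}\Omega\|^2=p(n):=\frac{(n+d-1)(n+d-2)\cdots(n-d+1)}{(2d-1)!}.
\end{equation}
The roots of the polynomial $p$ are simple, and they are the $n\in\Z+d$ with $|n|<d$. Moreover, $p(-n)=-(-1)^{2d}p(n)$.

A VOSA is \textit{strongly rational} if it is self-contragredient, rational and $C_2$-cofinite. It is \textit{nice} if, in addition, all its irreducible untwisted or parity-twisted modules other than $V$ have positive weights. It is \textit{holomorphic} if $V$ is its only irreducible untwisted module.

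\subsection{VOSAs and graded-local conformal nets} \label{subsec:nets}

We first recall the construction of \cite[Section 4]{CGH}. Let $V$ be a simple unitary VOSA with Hilbert space completion $\cH=\cH_\ev\oplus\cH_\od$. Put
\[
R_t:=e^{itL_0},\qquad \Gamma:=R_{2\pi},\qquad Z:=\frac{1+i\Gamma}{1+i}.
\]
Then $Z^2=\Gamma$, and $ZyZ^*$ equals $y$ for an even operator $y$ and $i\Gamma y$ for an odd one. Let $\cH^\infty$ be the Fr\'echet space of smooth vectors for $L_0$, in which $V$ is dense. Let $\cL$ be the algebra of continuous operators $X$ on $\cH^\infty$ that have a continuous formal adjoint $X^\dagger$ on $\cH^\infty$. We write $\overline{X}$ for the closure of $X$ in $\cH$, and $W^*(X)$ for the smallest von Neumann algebra with which $\overline{X}$ is affiliated.

A vector $a\in V$ satisfies \textit{energy bounds} if there are $C,s,k\geq0$ such that
\[
\|a_nb\|\leq C(1+|n|)^s\|(1+L_0)^kb\|
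\]
for all $n$ and all $b\in V$. We call $V$ \textit{energy-bounded} if all its vectors do. It suffices to check this on a set of homogeneous generators.

Suppose that $V$ is energy-bounded. A test function for $a\in V_d$ is a smooth function $f(t)=\sum_{n\in\Z+d}\widehat{f}_ne^{int}$ on $\R$, whose support we view in $S^1=\R/2\pi\Z$. The \textit{smeared field} $Y(a,f):=\sum_n\widehat{f}_na_n$ belongs to $\cL$. Its formal adjoint is a finite sum of smeared fields with the same parity and support. Conjugation by $R_t$ rotates supports, and the graded commutator of two smeared fields with disjoint supports is zero.

An \textit{interval} $I$ is a non-empty, non-dense open arc of $S^1$, and $I'$ is the interior of its complement. The smeared fields supported in $I$ generate a unital $\dagger$-subalgebra $\cP(I)$ of $\cL$. Their closures generate a von Neumann algebra $\A_V(I)$. The family $\A_V$ is covariant under the positive-energy representation of the double cover of the M\"obius group generated by $L_0$ and $L_{\pm1}$, whose fixed vectors are the multiples of $\Omega$.

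\begin{defin}
A simple unitary VOSA $V$ is \textit{strongly graded-local} if it is energy-bounded and $\A_V$ is \textit{graded-local}, that is, $\A_V(I)\subseteq Z\A_V(I')'Z^*$ for every interval $I$. For a VOA one says \textit{strongly local}.
\end{defin}

\begin{rem} \label{rem:functoriality}
If $V$ is strongly graded-local, then $\A_V$ is an irreducible graded-local conformal net. Neither the property nor the isomorphism class of the net depends on the unitary structure \cite[Theorem 4.29]{CGH}. The property passes to unitary subalgebras and to graded tensor products, and $V\mapsto\A_V$ respects graded tensor products and fixed points of unitary automorphisms \cite[Theorem 6.1, Proposition 6.2 and Corollary 6.6]{CGH}. In particular, the Bose subnet $(\A_V)_\ev$ is isomorphic to $\A_{V_\ev}$.
\end{rem}

\begin{rem} \label{rem:duality}
We will use \textit{twisted duality} \cite[Theorem 5]{CKL08}. Let $I\mapsto\M(I)$ be an isotone, M\"obius covariant and graded-local family of von Neumann algebras on $\cH$ for which $\Omega$ is cyclic. Then $\M(I)=Z\M(I')'Z^*$ for every $I$.
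\end{rem}

\begin{rem} \label{rem:friedrichs}
Let $X$ be a densely defined closable operator, and let $S$ be a symmetric operator on the same domain with $(\xi|S\xi)=\|X\xi\|^2$. Then $|\overline{X}|^2$ is the Friedrichs extension of $S$. Every unitary commuting with $\overline{S}$ commutes with this extension. So $|\overline{X}|$ is affiliated with any von Neumann algebra with which $\overline{S}$ is affiliated.
\end{rem}

In the next three lemmas, $V$ is only assumed to be simple, unitary and energy-bounded. The first two are standard.

\begin{lem} \label{lem:density}
For every interval $I$, the space $\cP(I)\Omega$ is dense in $\cH^\infty$.
\end{lem}

\begin{proof}
Let $\lambda$ be a continuous functional on $\cH^\infty$ vanishing on $\cP(I)\Omega$, and let $a\in V_d$. The distribution $\sum_{n\geq d}\lambda(a_{-n}\Omega)e^{int}$ vanishes on $I$. It is the boundary value of a holomorphic function on the upper half-plane, so it is zero. Hence $\lambda(a)=0$ for all $a\in V$, and $\lambda=0$.
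\end{proof}

A bounded operator $y$ \textit{commutes weakly} with $X\in\cL$ if
\[
(X^\dagger\eta|y\xi)=(\eta|yX\xi)\qquad\forall \xi,\eta\in\cH^\infty .
\]
For fixed $y$, these $X$ form an algebra, which contains every $X$ with $y\in W^*(X)'$. Fix a non-negative $\varphi\in C_c^\infty(-1,1)$ with integral $1$, and for $\delta>0$ put
\[
y_\delta:=\int\varphi(t)R_{\delta t}\,y\,R_{-\delta t}\,\mathrm{d}t .
\]
Then $y_\delta\to y$ strongly as $\delta\to0$. The map $t\mapsto R_ty_\delta R_{-t}$ is smooth in norm, so $y_\delta$ restricts to an element of $\cL$.

\begin{lem} \label{lem:smoothing}
Suppose that $y$ commutes weakly with $R_tXR_{-t}$ and $R_tX^\dagger R_{-t}$ for $|t|<\varepsilon$. Then $Xy_\delta=y_\delta X$ for $\delta\leq\varepsilon$, and $y\in W^*(X)'$. In particular, $\A_V(I)'$ is the set of bounded operators that commute weakly with all of $\cP(I)$.
\end{lem}

\begin{proof}
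For $\delta\leq\varepsilon$, the operator $y_\delta$ commutes weakly with $X$ and preserves $\cH^\infty$, so $Xy_\delta=y_\delta X$. Letting $\delta\to0$ gives $y\overline{X}\subseteq\overline{X}y$. The hypothesis holds for $y^*$ too, by complex conjugation, so $y\in W^*(X)'$. The last statement follows because small rotations of an element of $\cP(I)$ stay in $\cP(I)$.
\end{proof}

\begin{defin}
An even or odd $X\in\cL$ is \textit{localized in} $I$ if there is a closed arc $K\subset I$ such that $[Y(a,f),X]=0$ for every smeared field with support disjoint from $K$.
\end{defin}

Even and odd elements of $\cP(I)$ are localized in $I$. The property is preserved by products, formal adjoints and small rotations.

\begin{lem} \label{lem:affiliation}
If $X$ is localized in $I$, then $\overline{X}$ is affiliated with $\A_V(I)$.
\end{lem}

\begin{proof}
Fix $y\in\A_V(I)'$. For $a\in\mathcal{Q}$, let $e_a$ be the projection onto the closed span of the vectors $L_{-1}^ka$. We claim that
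\begin{equation} \label{eq:component}
(e_aX^\dagger\Omega|y\Omega)=(\Omega|ye_aX\Omega).
\end{equation}
This is clear if $a=\Omega$, or if $a$ and $X$ have opposite parities. Otherwise, let $d>0$ be the weight of $a$, and put $h_n:=(\Omega|[a_n,X]\Omega)$ for $n\in\Z+d$. Then $h_n=0$ for $|n|<d$, while for $n\geq d$
\[
h_n=(a_{-n}\Omega|X\Omega),\qquad
\overline{h_{-n}}=-(-1)^{2d}(a_{-n}\Omega|X^\dagger\Omega).
\]
These numbers decay rapidly, as $X\Omega$ and $X^\dagger\Omega$ are smooth vectors. With $p$ as in \eqref{eq:norms}, define the test functions
\[
h(t):=\sum_{|n|\geq d}h_ne^{-int},\qquad
f(t):=\sum_{|n|\geq d}\frac{h_n}{p(n)}e^{-int}.
\]
Expanding in the basis $\{a_{-n}\Omega\}_{n\geq d}$ and using $p(-n)=-(-1)^{2d}p(n)$, we get
\begin{equation} \label{eq:reconstruction}
Y(a,f)\Omega=e_aX\Omega,\qquad Y(a,f)^\dagger\Omega=e_aX^\dagger\Omega .
\end{equation}
For every test function $g$ we have $\frac{1}{2\pi}\int_0^{2\pi}gh\,\mathrm{d}t=(\Omega|[Y(a,g),X]\Omega)$. So $h=p(i\partial_t)f$ vanishes on the arc $S^1\setminus K$. Solving this differential equation, we see that on this arc $f$ is a linear combination of the $e^{-int}$ with $n\in\Z+d$ and $|n|<d$. Subtract this combination from $f$. This preserves \eqref{eq:reconstruction}, because $a_n\Omega=0$ for $|n|<d$. Now $f$ is supported in $K$, so $y$ commutes weakly with $Y(a,f)$, and \eqref{eq:component} follows.

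Summing \eqref{eq:component} over $a\in\mathcal{Q}$ gives $(X^\dagger\Omega|y\Omega)=(\Omega|yX\Omega)$ for every $X$ localized in $I$. Apply this to $P^\dagger XQ$, where each of $P,Q\in\cP(I)$ is even or odd. Since $y$ commutes weakly with $Q$ and with $P^\dagger$, we obtain
\[
(X^\dagger P\Omega|yQ\Omega)=(P\Omega|yXQ\Omega).
\]
By Lemma \ref{lem:density}, $y$ commutes weakly with $X$. The same holds for small rotations of $X$ and $X^\dagger$, so $y\in W^*(X)'$ by Lemma \ref{lem:smoothing}.
\end{proof}

The rest of this subsection is needed only to show that the nets are holomorphic.

\begin{rem} \label{rem:mu}
An irreducible local conformal net $\B$ has a \textit{$\mu$-index} $\mu(\B)\in[1,\infty]$, which is multiplicative under tensor products. It is finite exactly when $\B$ is completely rational \cite{LX04, MTW18}. In that case the irreducible sectors $\rho$ have a unitary $S$-matrix and $\mu(\B)=\sum_\rho d(\rho)^2$, see \cite{KLM01}. Furthermore, $\mu(\B^g)=4\mu(\B)$ for every automorphism $g$ of order $2$, by \cite[Proposition 24]{KLM01} and \cite[Theorem 24]{Lon03}.
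\end{rem}

An irreducible graded-local conformal net $\A$ is \textit{holomorphic} if $\A_\ev$ is completely rational and the vacuum representation is the only irreducible Neveu--Schwarz representation of $\A$.

Suppose that $\A$ has non-trivial grading and $\mu(\A_\ev)<\infty$. The odd subspace then carries a sector $\sigma$ of $\A_\ev$ with $\sigma^2=\id$ and twist $-1$. Each irreducible sector $\rho$ has a monodromy $m(\rho)=\pm1$ with $\sigma$, and $m(\id)=m(\sigma)=1$. An irreducible Neveu--Schwarz representation of $\A$ restricts to $\rho\oplus\rho\sigma$ for some irreducible $\rho$ with $m(\rho)=1$, see \cite[Proposition 22 and Corollary 25]{CKL08}. It is the vacuum representation if this restriction is $\id\oplus\sigma$, see \cite[Proposition 2.5]{CHKLX15}.

\begin{lem} \label{lem:mu}
In this situation $\mu(\A_\ev)\geq4$. If equality holds, then $\A$ is holomorphic.
\end{lem}

\begin{proof}
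We have $S_{\sigma,\rho}=m(\rho)S_{\id,\rho}$, and $S_{\id,\rho}$ is proportional to $d(\rho)$. These two rows of $S$ are orthogonal, so $\sum_\rho m(\rho)d(\rho)^2=0$. Hence $\mu(\A_\ev)=2\sum_{m(\rho)=1}d(\rho)^2\geq4$. In case of equality, $\id$ and $\sigma$ are the only irreducible sectors with $m(\rho)=1$.
\end{proof}

\section{Main results}

\subsection{Unitarity} \label{subsec:unitarity}

We begin with the three results on holomorphic theories that we take from the literature. Let $F$ be the real free fermion VOSA, which is unitary with $c=\half$, and let $F^l$ be its $l$-th graded tensor power.

\begin{prop}[{\cite[Sections 2.6 and 3.2]{HM}}] \label{prop:splitting}
Let $V$ be a nice holomorphic VOSA. Then $c\in\half\Z_{\geq0}$, and $V\gotimes F^l$ is nice and holomorphic for all $l\geq0$. The coset $\bar{V}$ of the subalgebra generated by $V_\half$, called the stump of $V$, is nice and holomorphic. It satisfies $\bar{V}_\half=\{0\}$ and $V\cong\bar{V}\gotimes F^k$ with $k=\dim V_\half$.
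\end{prop}

\begin{prop}[{\cite[Propositions 3.5 and 3.7]{HM}}] \label{prop:neighbours}
Let $V$ be a nice holomorphic VOSA with $c=24$ and $V_\od\neq\{0\}$. The irreducible $V_\ev$-modules are $V_\ev$, $V_\od$ and two modules $M^\pm$ with integer weights. Both $U^\pm:=V_\ev\oplus M^\pm$ are strongly rational holomorphic VOAs with $c=24$. Each is the orbifold construction of the other by an automorphism of order $2$ with fixed-point subalgebra $V_\ev$.
\end{prop}

For $V=VB^\natural\gotimes F$ one has $U^\pm\cong V^\natural$, see \cite[Section 8.1]{HM}. In general, the twisted module of $U^\pm$ is $V_\od\oplus M^\mp$. So Montague's dimension formula \cite{Mon94}, see \cite[Proposition 4.10.4]{Moe16} or \cite[Theorem 5.3]{MS23}, reads
\begin{equation} \label{eq:dimension}
\dim U^+_1+\dim U^-_1=3\dim V_1+24\bigl(1-\dim V_\half\bigr).
\end{equation}

\begin{theo}[{\cite[Theorems 5.3 and 5.5, Proposition A.5]{CGGH23}}] \label{theo:bosonic}
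Let $U$ be a strongly rational holomorphic VOA with $c=24$ such that $U_1\neq\{0\}$ or $U\cong V^\natural$. Then $U$ is unitary and strongly local, and $\mu(\A_U)=1$. Any automorphism of finite order preserves some unitary structure on $U$.
\end{theo}

For the Leech lattice VOA and for $V^\natural$, see also \cite{DL14, CKLW18, DX06, KL06}.

\begin{defin} \label{defin:fake}
A VOSA is \textit{fake} if it is isomorphic to $W$ or to $W\gotimes F$, where $W$ is a nice holomorphic VOSA with $c=\frac{47}{2}$, $W_\half=W_1=\{0\}$ and $W\not\cong VB^\natural$.
\end{defin}

\begin{lem} \label{lem:even_part}
Let $V$ be a nice holomorphic VOSA with $c=24$ and $V_\od\neq\{0\}$ which is not fake. Then $V_\ev$ is unitary and strongly local, and $\mu(\A_{V_\ev})=4$.
\end{lem}

\begin{proof}
If $U^+_1=U^-_1=\{0\}$, then $V_1=\{0\}$, and \eqref{eq:dimension} gives $\dim V_\half=1$. As $V$ is not fake, Proposition \ref{prop:splitting} then gives $V\cong VB^\natural\gotimes F$. So in every case Theorem \ref{theo:bosonic} applies to one of the $U^\pm$, say $U$. Thus $V_\ev=U^g$ for an automorphism $g$ of order $2$, which we may take to be unitary. Now use Remarks \ref{rem:functoriality} and \ref{rem:mu}.
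\end{proof}

The next proposition carries unitarity over to the odd part.

\begin{prop} \label{prop:unitarity}
Let $V$ be a self-contragredient VOSA with $V_\od\neq\{0\}$. Suppose that $V_\ev$ is unitary and that $V_\od$ is, up to isomorphism, its only irreducible module with weights in $\Z+\half$. Then the unitary structure of $V_\ev$ extends to $V$.
\end{prop}

\begin{proof}
\textit{Extension of the PCT operator.} Let $\theta_0$ be the PCT operator of $V_\ev$. Through $\theta_0$, the complex conjugate space of $V_\od$ is an irreducible $V_\ev$-module with weights in $\Z+\half$, so it is isomorphic to $V_\od$. This gives an antilinear bijection $\theta_1$ of $V_\od$ such that
\[
\theta_1(u_{(n)}b)=(\theta_0u)_{(n)}\theta_1b\qquad\forall u\in V_\ev\ \ \forall b\in V_\od\ \ \forall n\in\Z .
\]
The bilinear form $\overline{(\theta_1a,\theta_1b)}$ on $V_\od$ is $V_\ev$-invariant, so by Schur's lemma it is a non-zero multiple of $(a,b)$. Rescale $\theta_1$ to make the two forms equal. Then $\theta:=\theta_0\oplus\theta_1$ commutes with the $L_n$ and satisfies $(\theta a,\theta b)=\overline{(a,b)}$ on $V$.

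By construction, $\theta$ preserves the products $a_{(n)}b$ with $a$ even. By skew-symmetry, it preserves those with $a$ odd and $b$ even. Formula \eqref{eq:invariance}, with $v$ even, expresses the products of two odd vectors in terms of these. So $\theta$ is an antilinear automorphism of $V$.

\textit{Positivity.} The sesquilinear form $(a|b):=(\theta a,b)$ extends the scalar product of $V_\ev$ and is non-degenerate on each weight space. Let $d$ be the lowest weight of $V_\od$. By polarization there is $a\in V_d$, necessarily quasi-primary, with $\kappa:=(a|a)\neq0$. Put $a^*:=(-1)^{2d^2+d}\theta a$. By \eqref{eq:invariance}, $(a_{-n}b|v)=(b|(a^*)_nv)$ for all $b,v\in V$. In particular, $(a^*)_{(2d-1)}a=(a^*)_da=\kappa\Omega$.

Let $b\in V_\od$. The vector $a_{-n}b$ is even, and $(a^*)_nb=0$ for large $n$. So \eqref{eq:commutator} gives, as $n\to+\infty$,
\[
0\leq(a_{-n}b|a_{-n}b)=\bigl(b\,\big|\,[(a^*)_n,a_{-n}]b\bigr)
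=\kappa\,(b|b)\frac{n^{2d-1}}{(2d-1)!}+O(n^{2d-2}).
\]
Hence $\kappa\,(b|b)\geq0$ for all $b\in V_\od$. Taking $b=a$ shows that $\kappa$ is real. Replacing $\theta_1$ by $-\theta_1$ if necessary, we may assume that $\kappa>0$. Then $(\cdot|\cdot)$ is positive semidefinite, hence Hermitian, and by non-degeneracy it is a scalar product. Finally, for all $b,v\in V$,
\[
(\theta^2b,\theta v)=\overline{(b|v)}=(v|b)=(b,\theta v),
\]
so $\theta^2=1$.
\end{proof}

\begin{theo} \label{theo:unitarity}
Every nice holomorphic VOSA with $c=24$ and non-zero odd part which is not fake is unitary.
\end{theo}

\begin{proof}
Lemma \ref{lem:even_part} and Proposition \ref{prop:neighbours} give the hypotheses of Proposition \ref{prop:unitarity}.
\end{proof}

\begin{cor} \label{cor:unitarity}
Every nice holomorphic VOSA $V$ with $c<24$ which is not fake is unitary.
\end{cor}

\begin{proof}
Put $l:=48-2c\geq1$ and $\widetilde{V}:=V\gotimes F^l$. This VOSA is nice and holomorphic, with central charge $24$, non-zero odd part and stump $\bar{V}$. If it were fake, then $\bar{V}$ would be fake of central charge $\frac{47}{2}$, forcing $V=\bar{V}$. So $\widetilde{V}$ is unitary by Theorem \ref{theo:unitarity}. The space $\widetilde{V}_\half$ generates a unitary subalgebra, whose coset $\bar{V}$ is therefore unitary. Hence so is $V\cong\bar{V}\gotimes F^k$.
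\end{proof}

\subsection{Strong graded locality} \label{subsec:locality}

The passage from $V_\ev$ to $V$ now requires no assumption on modules.

\begin{prop} \label{prop:locality}
Let $V$ be a simple unitary VOSA. If $V_\ev$ is strongly local, then $V$ is strongly graded-local.
\end{prop}

\begin{proof}
We may assume that $V_\od\neq\{0\}$.

\textit{Step 1: energy bounds.} Let $a\in\mathcal{Q}$ be odd, of weight $d$. The vectors $a_{(j)}a$ are even. By \eqref{eq:commutator} and the energy bounds of $V_\ev$, there are $C,k\geq0$ such that
\[
\|a_nb\|^2+\|a_{-n}b\|^2=(b|[a_n,a_{-n}]b)\leq C(1+|n|)^{2d-1}(1+m)^k\|b\|^2
\]
for all $n$, all $m\in\Z_{\geq0}$ and all $b\in V_m$. If $m\notin\Z$, then $m-n\in\Z$, and $a_n:V_m\to V_{m-n}$ is the adjoint of $a_{-n}:V_{m-n}\to V_m$. So for every weight $m$,
\[
\|a_n|_{V_m}\|^2\leq C(1+|n|)^{2d-1+k}(1+m)^k .
\]
For fixed $n$ the spaces $a_nV_m$ are mutually orthogonal, so $a$ satisfies energy bounds. These vectors $a$ generate $V$, which is therefore energy-bounded.

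\textit{Step 2: $\Omega$ is cyclic for $\A_V(I')'$.} Let $\B$ be the local net $\A_{V_\ev}$ on $\cH_\ev$, and put $\cH_\ev^\infty:=\cH_\ev\cap\cH^\infty$. For any interval $J$, an even $Q\in\cP(J)$ restricts to an operator on $\cH_\ev^\infty$ that is localized in $J$ with respect to $V_\ev$. By Lemma \ref{lem:affiliation}, applied to $V_\ev$,
\begin{equation} \label{eq:even_affiliation}
\text{the closure of } Q|_{\cH_\ev^\infty} \text{ is affiliated with } \B(J).
\end{equation}

Let $A\in\cP(I)$ be even or odd, and let $T$ be the closure of $A|_{\cH_\ev^\infty}$, as an operator from $\cH_\ev$ to $\cH$. By \eqref{eq:even_affiliation} for $A^\dagger A$ and Remark \ref{rem:friedrichs}, $|T|$ is affiliated with $\B(I)$. Fix $N>0$, let $e_N\in\B(I)$ be the spectral projection of $|T|$ for $[0,N]$, and extend it by zero on $\cH_\od$. Then $x:=Te_N$ is a bounded operator on $\cH$.

Let $Q\in\cP(I')$ be even. It commutes with $A$. By \eqref{eq:even_affiliation} and the locality of $\B$, the projection $e_N$ commutes weakly with $Q$. Hence, for $\xi,\eta\in\cH^\infty$,
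\[
(Q^\dagger\eta|x\xi)=(Q^\dagger A^\dagger\eta|e_N\xi)=(A^\dagger\eta|e_NQ\xi)=(\eta|xQ\xi).
\]
By Lemma \ref{lem:smoothing}, $x\in W^*(Q)'$ for every even $Q\in\cP(I')$.

Now let $P\in\cP(I')$ be even or odd. Then $P^\dagger P$ is even, so $x$ commutes with $|\overline{P}|$ by Remark \ref{rem:friedrichs}. Thus $x\Omega$ lies in the domain of $\overline{P}$, and
\[
\|\overline{P}x\Omega\|=\bigl\|x|\overline{P}|\Omega\bigr\|\leq\|x\|\,\|P\Omega\| .
\]
Splitting an arbitrary $P\in\cP(I')$ into its even and odd parts, we get $|(P^\dagger\eta|x\Omega)|\leq2\|x\|\,\|\eta\|\,\|P\Omega\|$. So there is a bounded operator $y$ on $\cH$ with
\[
(\eta|yP\Omega)=(P^\dagger\eta|x\Omega)\qquad\forall P\in\cP(I')\ \ \forall\eta\in\cH^\infty .
\]
This formula gives $(P_1^\dagger\eta|yP_2\Omega)=(\eta|yP_1P_2\Omega)$ for $P_1,P_2\in\cP(I')$. By Lemmas \ref{lem:density} and \ref{lem:smoothing}, $y\in\A_V(I')'$. Moreover $y\Omega=Te_N\Omega$, which tends to $A\Omega$ as $N\to\infty$. The vectors $A\Omega$ span a dense subspace by Lemma \ref{lem:density}, so $\Omega$ is cyclic.

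\textit{Step 3: duality.} Put $\M(I):=Z\A_V(I')'Z^*$. This family is isotone and M\"obius covariant, and $\Omega$ is cyclic for it by Step 2. Since $Z^2=\Gamma$ normalizes $\A_V(I)$,
\begin{equation} \label{eq:dual}
Z\M(I')'Z^*=\A_V(I).
\end{equation}
Let $y\in\A_V(I')'$ be even or odd, and let $J$ be an interval containing $\overline{I}$. By Lemma \ref{lem:smoothing}, $y_\delta$ commutes with the smeared fields supported at distance greater than $\delta$ from $\overline{I}$. So for small $\delta$, the operator $Zy_\delta Z^*$ is localized in $J$, and it lies in $\A_V(J)$ by Lemma \ref{lem:affiliation}. Letting $\delta\to0$, we find that $\M(I)\subseteq\A_V(J)$ whenever $\overline{I}\subset J$.

Choose M\"obius transformations $\gamma_n\to\id$ with $\gamma_n\overline{I}\subset I$. Each element of $\M(I)$ is the strong limit of its transforms under the $\gamma_n$, and these lie in $\M(\gamma_nI)\subseteq\A_V(I)$. Hence $\M(I)\subseteq\A_V(I)$. By \eqref{eq:dual}, this says that $\M$ is graded-local. Remark \ref{rem:duality} and \eqref{eq:dual} then give $\M=\A_V$, so $\A_V$ is graded-local.
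\end{proof}

\begin{theo} \label{theo:locality}
Every nice holomorphic VOSA $V$ with $c=24$ and non-zero odd part which is not fake is strongly graded-local, and $\A_V$ is holomorphic.
\end{theo}

\begin{proof}
By Theorem \ref{theo:unitarity} and Lemma \ref{lem:even_part}, $V$ is unitary and $V_\ev$ is strongly local, so Proposition \ref{prop:locality} applies. The Bose subnet $\A_{V_\ev}$ has $\mu$-index $4$ by Lemma \ref{lem:even_part}, so $\A_V$ is holomorphic by Lemma \ref{lem:mu}.
\end{proof}

\begin{cor} \label{cor:locality}
Every nice holomorphic VOSA $V$ with $c<24$ which is not fake is strongly graded-local, and $\A_V$ is holomorphic.
\end{cor}

\begin{proof}
Take $\widetilde{V}=V\gotimes F^l$ as in the proof of Corollary \ref{cor:unitarity}, with the product unitary structure. By Theorem \ref{theo:locality} and Remark \ref{rem:functoriality}, its unitary subalgebras $V$ and $F^l$ are strongly graded-local. Let $\mu_1$ and $\mu_2$ be the $\mu$-indices of their respective Bose subnets.

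If $V_\od\neq\{0\}$, then $V_\ev\otimes(F^l)_\ev$ is the fixed-point subalgebra of $\widetilde{V}_\ev$ under the parity operator of $V$, which acts with order $2$. So $\mu_1\mu_2=16$ by Lemma \ref{lem:even_part} and Remark \ref{rem:mu}. By Lemma \ref{lem:mu}, $\mu_1=\mu_2=4$ and $\A_V$ is holomorphic. If $V_\od=\{0\}$, then $V\otimes(F^l)_\ev=\widetilde{V}_\ev$, so $\mu_1\mu_2=4$. Since $\mu_2\geq4$, we get $\mu(\A_V)=1$.
\end{proof}

\begin{rem}
Theorem \ref{theo:locality} applies to all 969 VOSAs of \cite[Theorem 8.3]{HM}, including the odd moonshine VOSA. Together with Corollary \ref{cor:locality} and Theorem \ref{theo:bosonic}, it proves the conjecture at the end of \cite{Gau}, except for fake VOSAs and for holomorphic VOAs $U\not\cong V^\natural$ with $c=24$ and $U_1=\{0\}$. The uniqueness of $V^\natural$ would rule out both kinds of exception, see the discussion after \cite[Theorem 8.3]{HM}. That uniqueness problem is the subject of the preprint \cite{Uniq}, on which we do not rely.
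\end{rem}

\end{document}
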